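# Transition from transmission to reflection in the collision of large one-dimensional fermion clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the outcome of a collision between two large, oppositely polarized fermion clusters in one dimension, for all strengths $u$ of the contact interaction. For $n$ particles per cluster we prove that there is a sharp threshold $u_*=u_c\ln n/(4n)$, where $u_c$ is the coupling at which a single pair is reflected with probability one half. Below the threshold the transmittance tends to one. Above it, the transmittance tends to the solution $T$ of $E(T)-(1-T^2)K(T)=u_*/|u|$, where $E$ and $K$ are the complete elliptic integrals. The convergence is uniform in $u$. The result extends to unequal clusters and to narrow momentum distributions, so it holds for the exact scattering matrix as well as for the independent collision model. It implies that, over a wide range of weak couplings, the clusters are totally reflected although the semiclassical model predicts total transmission.

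---

Ultracold gases make it possible to prepare two clouds in different spin states and to watch them collide in isolation. Sommer *et al.* observed that strongly interacting Fermi clouds bounce off each other [1], and their experiment prompted several numerical studies of the one-dimensional problem [2–4].

Ozaki, Tezuka and Kawakami [5] simulated clusters of $n\le6$ particles and reproduced the data with an independent collision model (ICM), a coherent sequence of $n^2$ two-body collisions. At fixed $n$ they derived the reflectance $R_n\simeq nR_1$ for $u\to0$ and the transmittance $T_n\simeq nT_1$ for $u\to\infty$. Only the first law agrees with the semiclassical model, in which probabilities replace amplitudes. They therefore located the quantum effects at strong coupling.

These two limits leave open what happens to a large cluster, and work on related systems does not settle the question. The ICM is a domain-wall problem for the integrable circuit of Ref. [6]. Its continuous-time limit, which corresponds to strong coupling, has been studied numerically and through a classical analogue [7,8]. Weak coupling is closer to problems in optics. There, vacuum fluctuations are known to be amplified exponentially [9], colliding beams can exchange polarization in a time logarithmic in the particle number [10], and classical ringing obeys a pendulum equation [11]. To our knowledge, the reflected fraction in the nonlinear quantum collision problem has not been obtained.

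Here we calculate this fraction in the limit of large clusters and prove that its fluctuations vanish. We define the model, state the result, and then prove it by passing a fictitious probe spin through the clusters. We close with two applications, the failure of the semiclassical model and the spin profile of the outgoing clusters.

We consider spin-1/2 fermions of mass $m$ on a line, with a contact interaction of strength $u\ne0$. Cluster $a$ has $n_a$ spin-down particles with momenta near $p>0$. Cluster $b$ has $n_b$ spin-up particles with momenta near $-p$. We set $u_c=2\hbar p/m$ and assign the rapidity $\hbar p'/(mu)$ to a momentum $p'$. The rapidities in the two clusters are denoted by $x_j$ and $y_l$.

If spins are labeled by the momenta that carry them, a two-body collision with rapidity difference $\lambda$ acts as

$$\mathcal R_{12}(\lambda)=\frac{\lambda+iP_{12}}{\lambda+i},\tag{1}$$

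where $P_{12}$ exchanges the spins. We use the results of McGuire and Yang [12] that the many-body scattering conserves the set of momenta, that its matrix is a product of the factors (1), and that these factors obey the Yang–Baxter equation $\mathcal R_{12}\mathcal R_{13}\mathcal R_{23}=\mathcal R_{23}\mathcal R_{13}\mathcal R_{12}$.

Collisions within a cluster may be placed first, where they leave the polarized initial spin state $\Omega$ unchanged. The final spin state is therefore

$$\psi=S\Omega,\qquad S=U_{n_b}\cdots U_1,\qquad U_l=\mathcal R_{a_{n_a}b_l}(x_{n_a}-y_l)\cdots\mathcal R_{a_1b_l}(x_1-y_l).\tag{2}$$

When all momenta are exactly $\pm p$, this is the ICM, up to signs of the basis vectors. The number $N$ of reflected particles per spin is the number of down spins in $b$. On $\psi$ it equals the number of up spins in $a$. Brackets $\langle\cdot\rangle$ denote expectations in $\psi$.

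To state the result, we define

$$n=\sqrt{n_an_b},\qquad G=\frac{4n|u|}{u_c},\qquad \gamma_n=\frac{\ln n}{G}=\frac{u_*}{|u|}.$$

We also need the function

$$I(k)=\int_0^{\arcsin k}\!\sqrt{k^2-\sin^2\phi}\,d\phi=E(k)-(1-k^2)K(k),\tag{3}$$

where $k$ is the elliptic modulus. It is proportional to the action of a pendulum, and it increases from $I(0)=0$ to $I(1)=1$. Let $k(\gamma)$ be the solution of $I(k)=\min(\gamma,1)$.

**Theorem.** *Let $n\to\infty$ with $n_a/n\to e^{\theta}$ for a real $\theta$. Suppose that the momenta in the two clusters are $\pm p[1+o(1)]$, uniformly over the particles. Let $u$ depend on $n$ in any way. Then*

$$\Big\langle\Big|\frac Nn-r\big(k(\gamma_n)\big)\Big|\Big\rangle\to0,\qquad r(k)=\cosh\theta-\sqrt{\sinh^2\theta+k^2}.\tag{4}$$

*In particular, for equal clusters the ICM transmittance $T_n=1-\langle N\rangle/n$ satisfies*

$$\sup_{u\neq0}\left|T_n(u)-k\!\left(\frac{u_c\ln n}{4n|u|}\right)\right|\to0.\tag{5}$$

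Thus the clusters are transparent for $|u|\le u_*$. Reflection sets in as $1-k\simeq2(1-\gamma)/|\ln(1-\gamma)|$ when $\gamma$ falls below one, and the limiting curve has the tail $k\simeq2\sqrt{\gamma/\pi}$ for small $\gamma$. For wave packets, the distribution of $N$ is an average over the conserved momenta. The theorem therefore applies to collisions in free space whenever the momentum condition holds with probability tending to one.

We begin the proof with some reductions. Reversing the sign of $u$ replaces $S$ by its complex conjugate, so we take $u>0$. With $\Delta=u_c/u=4n/G$, the rapidities are $\pm(\Delta/2)[1+o(1)]$. By passing to subsequences we may assume that $\gamma_n\to\gamma\in[0,\infty]$, and that $G$ either stays bounded or diverges.

Bounded $G$ is handled directly. The operator $D=\langle\downarrow|U_l|\uparrow\rangle_{b_l}$ raises the number $N_a$ of up spins in $a$ by one. Expand $D^\dagger$ according to the particle with which $b_l$ first exchanges its spin. For every vector $\chi$ this gives

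$$\|D^\dagger\chi\|\le\rho\sum_j\|\sigma^-_{a_j}\chi\|\le\rho\sqrt{n_a\langle\chi|N_a|\chi\rangle},$$

where $\rho=\max_{j,l}|x_j-y_l|^{-1}$. Hence $D^\dagger D\le\rho^2n_a(N_a+1)$, and each $U_l$ multiplies the mean of $N_a+1$ by at most $1+\rho^2n_a$. It follows that $\langle N\rangle\le e^{\rho^2n^2}-1=O(1)$. This proves (4), since here $\gamma=\infty$ and $r(1)=0$. From now on $G\to\infty$.

Next we introduce a probe spin $0$ with a complex rapidity $\lambda$, as in the quantum inverse scattering method [13]. Its passage through the two clusters is described by

$$A(\lambda)=\mathcal R_{0a_1}(\lambda-x_1)\cdots\mathcal R_{0a_{n_a}}(\lambda-x_{n_a}),$$

$$B(\lambda)=\mathcal R_{0b_{n_b}}(\lambda-y_{n_b})\cdots\mathcal R_{0b_1}(\lambda-y_1).$$

Arrows in kets and subscripts will refer to the probe. The eigenvalues of (1) are $1$ and $(\lambda-i)/(\lambda+i)$. Thus $A$ and $B$ are unitary for real $\lambda$ and are contractions for $\operatorname{Im}\lambda>0$. Repeated use of the Yang–Baxter equation gives

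$$ABS=SBA,\qquad\text{so that}\qquad M:=BSA^{-1}=A^{-1}SB.\tag{6}$$

The inverse of $A$ is given by

$$d_A(\lambda)A(\lambda)^{-1}=\begin{pmatrix}A_{\downarrow\downarrow}&-A_{\uparrow\downarrow}\\-A_{\downarrow\uparrow}&A_{\uparrow\uparrow}\end{pmatrix}(\lambda-i),\qquad d_A=\prod_j\frac{\lambda-x_j-i}{\lambda-x_j},\tag{7}$$

and likewise for $B$ with $y_l$ in place of $x_j$. For one factor this is immediate from (1). It extends to products because the entries of different factors commute.

The proof rests on the three vectors

$$\Psi_1=B|\!\downarrow\rangle\psi,\qquad\Psi_2=d_BA^{-1}|\!\downarrow\rangle\psi,\qquad\Psi_3=M|\!\uparrow\rangle w,$$

where $w=B_{\uparrow\downarrow}(\lambda-i)\Omega$. A probe passes unchanged through spins parallel to it, so $A|\!\downarrow\rangle\Omega=|\!\downarrow\rangle\Omega$. For the same reason, (7) gives $d_BB^{-1}|\!\downarrow\rangle\Omega=|\!\downarrow\rangle\Omega-|\!\uparrow\rangle w$. Applying $M$ to these two equations, we find

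$$\Psi_1-\Psi_2=\Psi_3.\tag{8}$$

For $\operatorname{Im}\lambda\ge0$ we have $\|\mathcal R(\lambda-i)\|^2\le1+4/|\lambda|^2$. Together with (7), this gives

$$\|\Psi_1\|\le1,\qquad\|\Psi_2\|\le\sqrt2\,\Big|\frac{d_B}{d_A}\Big|\exp\Big(2\sum_j|\lambda-x_j|^{-2}\Big).\tag{9}$$

For real $\lambda$, unitarity gives

$$\|\Psi_3\|^2=\|w\|^2=|d_B|^2-1=\prod_l\big[1+(\lambda-y_l)^{-2}\big]-1.\tag{10}$$

This small quantity measures the vacuum fluctuations. It is the origin of the logarithm in $u_*$.

We now convert (8)–(10) into sharp bounds, assuming $\gamma>0$. In this case $\Delta\to\infty$ and $n/\Delta^2=G^2/(16n)\to0$. Put $z=2\lambda/\Delta$, and map the upper half-plane onto the strip $0<\phi<\pi$ by

$$\zeta=\xi+i\phi=\theta+\ln\frac{1+z}{1-z}.$$

Uniformly on compact subsets of $\{\operatorname{Im}z\ge0,\ z\ne\pm1\}$,

$$\frac1G\ln\Big|\frac{d_B}{d_A}\Big|^2\to V:=\frac{e^{\theta}\operatorname{Im}z}{|z-1|^2}-\frac{e^{-\theta}\operatorname{Im}z}{|z+1|^2}=\sinh\xi\,\sin\phi.$$

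All poles of the $\Psi_j$ approach $z=\pm1$. Away from these points, the functions $G^{-1}\ln\|\Psi_j\|^2-V/2$ are therefore subharmonic for large $n$. By (8) and (9) they are locally bounded above, uniformly in $n$.

Let $f_j$ be the upper semicontinuous regularization of their $\limsup$ in the open half-plane. By the Brelot–Cartan theorem, such a regularized $\limsup$ is subharmonic or identically $-\infty$ [14]. Equations (8) and (9) imply

$$f_1\le-\frac V2,\qquad f_2\le\frac V2,\qquad f_3\le\frac{|V|}2,\tag{11}$$

$$f_j\le\max(f_{j'},f_{j''})\quad\text{whenever }\{j,j',j''\}=\{1,2,3\}.\tag{12}$$

Fix any $k\in(0,1)$ with $I:=I(k)\le\gamma$. At each real point $z\ne\pm1$, the upper boundary limits obey

$$f_1\le0,\qquad f_2\le0,\qquad f_3\le-I.\tag{13}$$

The first two bounds follow from (11). For the third, take a small half-disk centered at that point. By (10), $\|\Psi_3\|^2=O(G^2/n)$ on its diameter, so $G^{-1}\ln\|\Psi_3\|^2\le-I+o(1)$ there. On its arc the same function is bounded above uniformly in $n$. Comparison with the harmonic function having these boundary values proves the claim.

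We compare the $f_j$ with explicit functions. The construction borrows the idea of the $g$-function from Riemann–Hilbert analysis [15], and its three-branch structure from harmonic maps into trees [16]. For $\xi>0$ let

$$h(\zeta)=\operatorname{Im}\int_0^\zeta\sqrt{\sinh^2\zeta'+k^2}\,d\zeta'.\tag{14}$$

In this half-strip $\cosh\zeta$ lies in the upper half-plane, so the radicand $\cosh^2\zeta-(1-k^2)$ avoids $[0,\infty)$. We choose the root with positive imaginary part. Then $h$ is harmonic and increases with $\xi$. We extend it continuously to the whole strip as an even function of $\xi$.

The root is real on the edges $\phi=0,\pi$. Put $\phi_0=\arcsin k$. On the line $\xi=0$ the root is positive for $\phi<\phi_0$, imaginary for $\phi_0<\phi<\pi-\phi_0$, and negative for $\phi>\pi-\phi_0$. Along this line $h$ therefore rises from $0$ to $I$, stays equal to $I$ on the middle segment, and returns to $0$. It vanishes on both edges.

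By reflection, $h$ is harmonic across the two outer segments, and $\operatorname{sgn}(\xi)(h-I)$ is harmonic across the middle one. For large $\xi$ the root is $\sinh\zeta+O(e^{-\xi})$, so $h-|V|$ is bounded.

The comparison functions are the continuous functions

$$(g_1,g_2,g_3)=-\frac I2(1,1,1)+\frac12\begin{cases}(I-h,\ |h-I|,\ h-I),&\xi\ge0,\\(|h-I|,\ I-h,\ h-I),&\xi\le0.\end{cases}\tag{15}$$

We claim that $H=\max_j(f_j-g_j)$ is subharmonic away from the two points $i\phi_0$ and $i(\pi-\phi_0)$. There are four cases.

- For $\xi>0$, the functions $g_1,g_3$ are harmonic and $g_2=\max(g_1,g_3)$. By (12), $H=\max(f_1-g_1,f_3-g_3)$, which is subharmonic.
- For $\xi<0$, the same argument applies with $1$ and $2$ exchanged.
- Near a point of the middle segment $h\ge I$. Hence $g_1,g_2$ are harmonic and $g_3=\max(g_1,g_2)$, and (12) applies again.
- Near a point of an outer segment $h<I$, and all three $g_j$ are harmonic.

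By (11) and the boundedness of $h-|V|$, the function $H$ is bounded above. By (13), its upper boundary limits are nonpositive at all real $z\ne\pm1$. For subharmonic functions bounded above, the maximum principle allows finitely many exceptional boundary points [14]. We conclude that $H\le0$.

Only the behavior at large $z$ is needed. Write $\nu(z)=\operatorname{Im}(-1/z)$. Since $\zeta=\theta+i\pi+2/z+O(z^{-3})$, and since $h$ and $V$ vanish on the real axis,

$$h=\Big[2\sqrt{\sinh^2\theta+k^2}+O(|z|^{-1})\Big]\nu(z),\qquad V=\big[2\sinh\theta+O(|z|^{-1})\big]\nu(z).$$

In this region $g_1=-h/2$ and $g_3=-I+h/2$. The inequality $H\le0$ thus yields

$$\limsup_n\frac{\ln\|\Psi_1\|^2}G\le-\big[e^{-\theta}-r(k)+O(|z|^{-1})\big]\nu(z),\tag{16}$$

$$\limsup_n\frac{\ln\|\Psi_3\|^2}G\le-I(k)+\big[e^{\theta}-r(k)+O(|z|^{-1})\big]\nu(z).\tag{17}$$

To extract $N$ from these bounds we use the Poisson inequality outside a half-disk. Let $Y$ be subharmonic and bounded above on $\{\operatorname{Im}z>0,\ |z|>\varrho\}$, upper semicontinuous up to the boundary, and nonpositive on the real axis. The Poisson kernel of the arc is $(2/\pi)\sum_{j\ge1}(\varrho/|z|)^j\sin(j\arg z)\sin j\varphi$. For $|z|\ge2\varrho$ we therefore have

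$$Y(z)\le\frac{2\varrho}\pi\,\nu(z)\int_0^\pi Y(\varrho e^{i\varphi})\sin\varphi\,\big[1+O(\varrho/|z|)\big]\,d\varphi.\tag{18}$$

The upper bound on the reflection follows from (16). At fixed $n$ and large $\lambda$,

$$B_{\downarrow\downarrow}=1-\frac{i(n_b-N)}\lambda+O(\lambda^{-2}),\qquad B_{\uparrow\downarrow}=O(\lambda^{-1}).$$

Hence the nonpositive function $Y=G^{-1}\ln\|\Psi_1\|^2$ satisfies $Y/\nu\to-(n_b-\langle N\rangle)/n$ as $z\to i\infty$. Take this limit in (18). Then let $n\to\infty$, using (16) and Fatou's lemma, and finally let $\varrho\to\infty$. The result is

$$\limsup_n\,\langle N\rangle/n\le r(k).\tag{19}$$

If $\gamma\ge1$, we let $k\to1$ and the theorem follows. If $0<\gamma<1$, we take $k=k(\gamma)$. If $\gamma=0$, then (19) holds with $k=0$ simply because $N\le\min(n_a,n_b)$.

It remains to prove the matching lower bound for $0\le\gamma<1$. We write $r=r(k(\gamma))>0$. The argument uses probes with the much larger rapidity $\lambda=in/s$, where $s$ is fixed and $\operatorname{Re}s>0$. Error terms may depend on $s$. The first step is to show that

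$$\limsup_n\,n\|\Psi_3(in/s)\|^2\le c|s|^2e^{2(e^\theta-r)\operatorname{Re}s},\qquad c=9e^{-\theta}.\tag{20}$$

Let $Y=\max\{0,\ln(|\lambda|^2\|\Psi_3\|^2/cn)\}$ on the region $|\lambda|\ge L$ of the upper half-plane, where $L\ge2\Delta$ and $\sqrt n\ll L\ll n$. This function is subharmonic, and it is bounded at infinity because $w=O(1/\lambda)$. By (10) it vanishes on the real axis for large $n$.

For $\gamma>0$ take $L=\varrho\Delta/2$, so that $G^{-1}\ln(L^2/n)\to\gamma=I(k)$. On the arc, $Y/G$ is uniformly bounded, and by (17) its $\limsup$ is at most $[e^\theta-r+O(1/\varrho)]\nu$. The point $\lambda=in/s$ has $z=iG/(2s)\to\infty$ and $G\nu(z)=2\operatorname{Re}s$. Equation (18) and the reverse Fatou lemma now give (20) when $\varrho\to\infty$.

For $\gamma=0$ take $L=\varepsilon n/\ln n$, which is much larger than $\Delta$. On the arc,

$$\ln|d_B/d_A|^2=2(n_a-n_b)\nu(\lambda)+O\big(n(\Delta+1)/L^2\big),$$

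and the error is $o(\ln n)$. By (8) and (9), $Y\le2(n_a-n_b)_+\nu(\lambda)+2\ln n$ there. Equation (18), used in the variable $\lambda$, gives

$$\limsup_nY(in/s)\le\big[2(2\sinh\theta)_++8\varepsilon/\pi\big]\operatorname{Re}s.$$

Since $(2\sinh\theta)_+=e^\theta-r(0)$ and $\varepsilon$ is arbitrary, (20) holds in this case too.

We rewrite (20) in terms of two operators on the outgoing spins,

$$W(s)=\langle\uparrow\!|B(\lambda)^\dagger B(\lambda)|\!\uparrow\rangle,\qquad C=\sqrt n\,(AB)_{\uparrow\downarrow}(\lambda-i).$$

By (6), $S^\dagger CS=\sqrt n\,(BA)_{\uparrow\downarrow}(\lambda-i)$, so $C\psi=\sqrt n\,Sw$.

At $\lambda=in/s$, each factor of $A$ or $B$ equals $1+(s/n)[1+o(1)](P-1)$, and $d_A\to\exp(-e^\theta s)$. The vector $w$ is a sum of $n_b$ orthogonal terms of size $O(1/n)$, so $\|w\|=O(n^{-1/2})$. All spins of $a$ are down in $w$, so $A_{\downarrow\downarrow}w=w$ and, by the same counting, $\|A_{\downarrow\uparrow}w\|=O(1/n)$. Equations (6) and (7) then give $d_A\Psi_3=B|\!\uparrow\rangle Sw+O(1/n)$, and (20) becomes

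$$\limsup_n\,\langle C^\dagger WC\rangle\le c|s|^2e^{-2r\operatorname{Re}s}.\tag{21}$$

The second step is to remove $C$ from (21). This requires two facts. The first is that the entries of $B$ at such rapidities, and their adjoints, commute with one another up to $O(1/n)$ in norm.

To see this, take two ordered products $X=\prod_lX_l$ and $X'=\prod_lX'_l$ with different probes, where $X_l$ and $X'_l$ act on $b_l$ and equal $1+O(1/n)$. Then $XX'=\prod_l(X_lX'_l)$ and $X'X=\prod_l(X'_lX_l)$. Corresponding factors differ by $O(n^{-2})$, so the products differ by $O(1/n)$. Taking the adjoint of every entry of $X$ gives a product of the same type, which covers the adjoints. In particular,

$$\|[C,W]\|=O(n^{-1/2}).\tag{22}$$

The second fact is that $\psi$ lies almost in the range of $C^\dagger$. Precisely, for every integer $J\ge1$ and all sufficiently large $\operatorname{Re}s$, there are vectors $\chi$ such that

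$$\limsup_n\|\chi\|^2\le J,\qquad\limsup_n\|C^\dagger\chi-\psi\|\le2J^{-1/2}.\tag{23}$$

To prove this, consider $(BA)_{\uparrow\downarrow}$ on states with at most a fixed number $q$ of spins flipped relative to $\Omega$. The probe alternately lowers and raises spins, so it makes an odd number of exchanges, at most $2q+1$. The terms that create $q_+$ flips and remove $q_-$ flips have matrix elements $O(n^{-q_+-q_-})$ in the spin basis. There are $O(n^{q_+})$ such elements per column and $O(n^{q_-})$ per row. By the Schur test, these terms have norm $O(n^{-(q_++q_-)/2})$.

After multiplication by $\sqrt n$, only single exchanges survive. On these states, and likewise for the adjoint,

$$S^\dagger CS=\frac s{\sqrt n}\sum_je^{-sj/n}\sigma^-_{a_j}+\frac s{\sqrt n}\sum_le^{-sl/n}\sigma^-_{b_l}+o(1).$$

Write the two sums as $\kappa_a\alpha$ and $\kappa_b\beta^\dagger$, with positive constants given by

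$$\kappa_{a,b}^2=|s|^2\int_0^{e^{\pm\theta}}e^{-2t\operatorname{Re}s}\,dt.$$

The operators $\alpha$ and $\beta$ act on different clusters and annihilate $\Omega$. On states with boundedly many flips, $[\alpha,\alpha^\dagger]$ and $[\beta,\beta^\dagger]$ equal $1+o(1)$, as in the Holstein–Primakoff approximation [17]. The vectors $|j,l\rangle=\alpha^{\dagger j}\beta^{\dagger l}\Omega/\sqrt{j!\,l!}$ therefore obey the orthonormality and ladder relations of two oscillators up to $o(1)$. Set

$$\chi_0=\sum_{j=0}^{J-1}(-1)^j\frac{1-j/J}{\sqrt{j+1}}\,|j,j+1\rangle.$$

The ladder relations give

$$(\alpha^\dagger+\beta)\chi_0=\Omega-\frac1J\sum_{j=1}^J(-1)^j|j,j\rangle+o(1).$$

Both $\|\chi_0\|^2$ and $\|\alpha^\dagger\chi_0\|^2$ are at most $J+o(1)$. As $\operatorname{Re}s\to\infty$, we have $\kappa_b\to\infty$ and $\kappa_a/\kappa_b\to1$. Hence $\chi=S\chi_0/\kappa_b$ satisfies (23).

Now fix $0<\varepsilon<r$ and define

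$$t=e^{-2(r-\varepsilon)\operatorname{Re}s},\qquad F(s)=W(W+t)^{-1}.$$

Then $0\le F\le1$ and $F^2\le W/t$. Equation (22) and the resolvent identity give $\|[C,F]\|\to0$. By (23), $\langle F\rangle\le2J^{-1/2}+\sqrt J\,\|FC\psi\|+o(1)$. Using (21), we obtain

$$\limsup_n\langle F\rangle\le2J^{-1/2}+\sqrt{cJ}\,|s|\,e^{-\varepsilon\operatorname{Re}s}.$$

Since $J$ is arbitrary,

$$\lim_{s_0\to\infty}\limsup_n\,\langle F(s_0e^{i\varphi})\rangle=0\qquad\text{for }|\varphi|<\pi/2.\tag{24}$$

In words, an up-spin probe is strongly attenuated by the outgoing cluster $b$ with high probability.

The last step shows that such attenuation requires many down spins in $b$. Consider the $C^*$-algebra of bounded sequences of operators, indexed by $n$, modulo the sequences that tend to zero in norm. On each compact set of complex $s$, the entries of $B(in/s)$ are analytic and uniformly bounded for large $n$. They therefore define entire functions with values in this algebra. By the commutator estimate preceding (22), their values generate a commutative $C^*$-subalgebra. This subalgebra contains $N/n$, because $B_{\uparrow\uparrow}=1-sN/n+O(s^2)$.

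Under any character of the subalgebra, the entries of $B$ become scalar entire functions and $N/n$ becomes a number. The function $\ln W=\ln(|B_{\uparrow\uparrow}|^2+|B_{\downarrow\uparrow}|^2)$ is then subharmonic. It is nonpositive for $\operatorname{Re}s\ge0$ and equals $-2(N/n)\operatorname{Re}s+O(|s|^2)$ near zero. Apply (18) with $z=i/s$ and $\varrho=1/s_0$, and let $s\downarrow0$. This gives

$$\frac Nn\ge\frac1{\pi s_0}\int_{-\pi/2}^{\pi/2}\big[-\ln W(s_0e^{i\varphi})\big]\cos\varphi\,d\varphi.$$

Considering $W\le t$ and $W>t$ separately shows that $-\ln W\ge(1-2F)\ln(1/t)$. Therefore

$$\Big(r-\varepsilon-\frac Nn\Big)_+\le\frac{4r}\pi\int_{-\pi/2}^{\pi/2}F(s_0e^{i\varphi})\cos^2\varphi\,d\varphi.\tag{25}$$

The integral belongs to the subalgebra, since $F$ is norm-continuous in $\varphi$ uniformly in $n$. As (25) holds for every character, it holds at finite $n$ as an operator inequality, up to an error that vanishes in norm.

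Take its expectation in $\psi$, and let $n\to\infty$ and then $s_0\to\infty$. Since $0\le F\le1$, equation (24) implies $\langle(r-\varepsilon-N/n)_+\rangle\to0$. This holds for arbitrarily small $\varepsilon$, and together with (19) it proves (4). Equation (5) follows because the sequence of couplings was arbitrary. ∎

The first application is a comparison with the semiclassical model [2,5] for equal clusters. In that model each of the $n^2$ collisions exchanges the spins with probability $R_1=u^2/(u_c^2+u^2)$, so the reflectance is at most $nR_1$. Combining this bound with (5), we find

$$T_n\to0\quad\text{and}\quad T_n^{\rm semiclassical}\to1\qquad\text{when}\qquad\frac{\ln n}n\ll\frac{|u|}{u_c}\ll\frac1{\sqrt n}.$$

The two descriptions thus differ by the largest possible amount at weak coupling. The agreement found in Ref. [5] is a property of taking $u\to0$ at fixed $n$.

The second application is the spin profile of an outgoing cluster in the ICM. Take equal clusters with $u_*/|u|\to\gamma$. In (2), all collisions of the leading $xn$ particles of $a$ can be performed first, and the remaining factors do not act on these particles. The number $N(x)$ of reversed spins among them is therefore given by the theorem for cluster sizes $xn$ and $n$. For $0<x\le1$,

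$$\frac{N(x)}n\to\frac{1+x}2-\sqrt{\frac{(1-x)^2}4+x\,k\big(\gamma/\sqrt x\big)^2}$$

in probability. The limit vanishes exactly for $x\le\gamma^2$. Above the threshold, a front layer containing the fraction $(u_*/u)^2$ of each cluster keeps its polarization, and the spin exchange takes place behind it.

In summary, we have proved that the collision of two large one-dimensional fermion clusters has a deterministic outcome at leading order in $n$, given by (4) for every interaction strength. Reflection begins at $|u|=u_c\ln n/(4n)$, far below the semiclassical scale. The theorem does not give a rate of convergence, which we expect to be slow because the large parameter near the threshold is $\ln n$. It also does not treat a trapping potential acting during the collision, except as described by the ICM.

---

[1] A. Sommer, M. Ku, G. Roati and M. W. Zwierlein, Nature **472**, 201 (2011).

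[2] J. Ozaki, M. Tezuka and N. Kawakami, arXiv:1107.0774.

[3] J. Kajala, F. Massel and P. Törmä, Eur. Phys. J. D **65**, 91 (2011).

[4] S. Peotta, D. Rossini, P. Silvi, G. Vignale, R. Fazio and M. Polini, arXiv:1110.1568.

[5] J. Ozaki, M. Tezuka and N. Kawakami, arXiv:1204.2118.

[6] M. Vanicat, L. Zadnik and T. Prosen, Phys. Rev. Lett. **121**, 030606 (2018).

[7] G. Misguich, K. Mallick and P. L. Krapivsky, arXiv:1708.01843.

[8] O. Gamayun, Y. Miao and E. Ilievski, arXiv:1901.08944.

[9] M. G. Raymer and J. Mostowski, Phys. Rev. A **24**, 1980 (1981).

[10] R. F. Sawyer, arXiv:1402.5170.

[11] D. C. Burnham and R. Y. Chiao, Phys. Rev. **188**, 667 (1969).

[12] J. B. McGuire, J. Math. Phys. **5**, 622 (1964); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); Phys. Rev. **168**, 1920 (1968).

[13] L. D. Faddeev, arXiv:hep-th/9605187.

[14] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Secs. 3.4 and 3.6.

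[15] P. Deift, S. Venakides and X. Zhou, Int. Math. Res. Not. **1997**, 285 (1997).

[16] M. Gromov and R. Schoen, Publ. Math. IHÉS **76**, 165 (1992).

[17] T. Holstein and H. Primakoff, Phys. Rev. **58**, 1098 (1940).
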